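\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}
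\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{Asymptotic Syzygies Without the Cohen--Macaulay Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper describes the shape of the Betti table of a high Veronese re-embedding of an arbitrary projective scheme. We prove the nonvanishing conjecture that closes the paper \cite{EEL} of Ein, Erman and Lazarsfeld, and we show that the place where a row ends is governed by the singularities of the scheme. For every variety that is not Cohen--Macaulay, and every sufficiently positive twist, we find the exact end of the first row that the singularities affect.

Let $R$ be a standard graded algebra over an algebraically closed field $\kk$ of any characteristic, and put $X=\Proj R$ and $r_d=\dim R_d$. Let $M$ be a finitely generated graded $R$-module whose sheaf $\cB=\widetilde M$ has support of dimension $n\ge 1$. The main example is $M=R$. The Veronese module
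\[ M(b)^{(d)} \ = \ \bigoplus_j \, M_{jd+b} \]
has a minimal free resolution over $\Sym R_d$, and we write $K_{p,q}(M,b;d)$ for the space of generators of degree $p+q$ of its $p^{\text{th}}$ term. For fixed $q$ these spaces make up row $q$ of the Betti table. We ask for which $p$ they are non-zero when $d$ is large, and in particular for the value of
\[ e_q(d) \ = \ \max \big\{\, p \mid K_{p,q}(M,b;d)\ne 0 \,\big\}. \]

For line bundles on smooth varieties, Ein and Lazarsfeld \cite{EL} proved that row $q\in[1,n]$ is non-zero from $p=O(d^{q-1})$ to $p=r_d-O(d^{n-1})$. Zhou adapted their argument to singular varieties (see \cite[Remark 4.2]{EL}). Park \cite{Park1} showed that the exponent $q-1$ is optimal, and in the smooth case he determined the order of growth at both ends \cite{Park2}. For arithmetically Cohen--Macaulay schemes, \cite{EEL} gives effective nonvanishing up to $p=r_d-O(d^{n-q})$. On $\PP^n$ the result is
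\begin{equation}\label{Veronese}
e_q(d) \ \ge \ \binom{d+n}{n}-\binom{d+n-q}{n-q}+\binom{n+b}{n-q}-q-1 \tag{1}
\end{equation}
for $b\ge0$ and $d \gg 0$, and equality is conjectured. The method of \cite{EEL} begins by dividing by a regular sequence, so it requires the Cohen--Macaulay property. Its authors conjectured that the conclusion holds for every graded algebra. Our first result confirms this.

\begin{thmalpha}\label{A}
Fix $b\in\mathbf Z$ and $q\in[1,n]$. There is a constant $C$ such that for $d\gg0$,
\[ K_{p,q}(M,b;d)\ \ne\ 0 \quad\text{whenever}\quad Cd^{q-1}\ \le\ p\ \le\ r_d-Cd^{n-q}. \]
\end{thmalpha}

Section 1 also contains an effective version, and one for algebras not generated in degree one. Related results for Stanley--Reisner rings and for certain weighted projective spaces appear in \cite{CJW} and \cite{Martinova}.

The point of the proof is that one can write down Koszul cycles directly. Consider the theorem of Ottaviani and Paoletti \cite{OP} that $K_{3d-2,2}\ne0$ for $R=\kk[x,y,z]$, $b=0$ and $d\ge3$. Let $W\subseteq R_d$ be the span of the $3d$ monomials not divisible by $z^3$. Write each of them as $\alpha x+\beta y$, and let $\iota_1$ and $\iota_2$ be the contractions of $\Lambda W\otimes R$ that send it to $\alpha$ and to $\beta$. The Koszul differential is $x\iota_1+y\iota_2$, so
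\[ \iota_2\,\iota_1\,(\det W\otimes z^2)\ \in\ \Lambda^{3d-2}R_d\otimes R_{2d} \]
is a cycle. Reducing modulo $(x^d,y^d,z^3)$ shows that it is not a boundary. We never need to know that this reduction preserves homology, and so depth plays no role.

Depth does matter when one asks whether the exponent $n-q$ is optimal. Take $R=\kk[x_0,\dots,x_n]$, and let $M=I_Z$ be the ideal of a variety of codimension at least two. By Park's theorem and duality, rows $0$ and $1$ of $R$ vanish for $p\ge r_d-cd^{n-1}$, where $c>0$. In this range $K_{p,1}(I_Z,b;d)\cong K_{p+1,0}(R/I_Z,b;d)$. For $b \ge 0$ the group on the right is still non-zero when $p+1=\dim (I_Z)_d$. Thus the row runs much further than it does for a line bundle, and its length reflects the Hilbert function of $Z$.

This example turns out to be typical. For a subvariety $Z\subseteq X$, always assumed integral, write $H^t_{\eta_Z}(\cB)$ for the local cohomology of $\cB$ at the generic point of $Z$, and put
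\[ s_q \ = \ \min\big\{\,\dim Z \mid H^q_{\eta_Z}(\cB)\ne0\,\big\}. \]
One always has $s_q\le n-q$, with equality when $\cB$ is Cohen--Macaulay of pure dimension $n$. In the next two statements we fix a sufficiently large $b$, which removes the influence of the global cohomology of $\cB$, and then let $d$ grow.

\begin{thmalpha}\label{B}
Fix $q\in[1,n]$ and $b\gg0$. There are constants $c,C>0$ such that for $d\gg0$,
\[ c\,d^{s_q}\ \le\ r_d-e_q(d)\ \le\ C\,d^{s_q}. \]
\end{thmalpha}

It follows that the ends of the rows detect Serre's conditions $(S_k)$; see Corollary \ref{Serre}. In the first row where one of these conditions fails, we can give an exact answer. Put $h_Z(d)=\dim(R/I_Z)_d$. If $\cE$ is a torsion-free sheaf on $Z$ with $H^0(\cE)\neq 0$, let $\gamma(\cE)$ be the largest number of general points of $Z$ at which some non-zero section of $\cE$ vanishes. When $\cE$ has rank one, $\gamma(\cE)=h^0(\cE)-1$.

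\begin{thmalpha}\label{C}
Assume that $\cB$ has pure dimension $n$, and that for some $q\ge1$ it satisfies $(S_q)$ but not $(S_{q+1})$. Fix $b\gg0$. Then for $d\gg0$,
\[ e_q(d)\ =\ \max_Z\,\Big\{\, r_d-h_Z(d)+\gamma\big(\mathcal{E}xt^q(\OO_Z,\cB(b))\big)-q \,\Big\}, \]
where $Z$ runs over the finitely many subvarieties of dimension $s_q$ with $H^q_{\eta_Z}(\cB)\ne0$.
\end{thmalpha}

If one takes $\cB=\OO_{\PP^n}$ and lets $Z$ be a linear space of codimension $q$, the expression in braces becomes the right-hand side of \eqref{Veronese}. So Theorem \ref{C} proves, for sheaves that are not Cohen--Macaulay, the formula predicted for Veronese varieties. It does not apply to $\OO_{\PP^n}$ itself. The conjecture of \cite{EL} and \cite{EEL} on the exact range of Veronese syzygies is the central question raised by those papers, and we have not been able to prove it. Remark \ref{why} explains the obstacle, and \cite{Kemeny} and \cite{Vu} contain progress on that question.

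\section{Nonvanishing results for graded algebras}

In this section $R=\bigoplus_{i\ge0}R_i$ is any finitely generated graded algebra with $R_0=\kk$. We define $K_{p,q}(M,b;d)$ as the homology in the middle of the complex
\[ \Lambda^{p+1}R_d\otimes M_{(q-1)d+b}\overset{\partial}\lra \Lambda^{p}R_d\otimes M_{qd+b}\overset{\partial}\lra\Lambda^{p-1}R_d\otimes M_{(q+1)d+b}. \]
For standard graded $R$ this agrees with the definition above. A homogeneous element $g\in R$ induces a map
\begin{equation}\label{mult}
 g: K_{p,q}(M,b;d)\lra K_{p,q}(M,b+\deg g;d).
\end{equation}

We begin with the effective statement.

\begin{theorem}\label{effective}
Let $R$ be standard graded of Krull dimension $n+1$, with a linear system of parameters $x_0,\dots,x_n$. Let $\mu$ be the length of $R/(x_0,\dots,x_n)$, and let $\kappa$ be its top degree. If $b\ge0$, $q\in[1,n]$ and $d\ge b+q+\kappa+1$, then $K_{p,q}(R,b;d)\ne0$ for
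\[ \mu\,(b+q+1)\binom{d+q-1}{q-1}\ \le\ p\ \le\ r_d-\mu\binom{d+n-q}{n-q}-q. \]
\end{theorem}

When $R$ is Cohen--Macaulay we have $\mu=\deg X$, and the conditions on $d$ and the lower bound on $p$ are those of \cite{EEL}.

For the general statement, let $M$ be finitely generated of Krull dimension $n+1\ge1$. Choose a homogeneous element $m_0\in M$ whose annihilator is a prime $\fp$ with $\dim R/\fp=n+1$. Let $\varepsilon$ be the greatest common divisor of the degrees in which $R/\fp$ is non-zero.

\begin{theorem}\label{general}
Fix a homogeneous element $g\notin\fp$ and an integer $b\equiv\deg m_0 \pmod \varepsilon$. There is a constant $C$ such that the following hold for all large multiples $d$ of $\varepsilon$.
\begin{itemize}
\item[(i)] If $q\in[1,n]$, the map \eqref{mult} is non-zero for all $p$ with $Cd^{q-1}\le p\le r_d-Cd^{n-q}$.
\item[(ii)] If $q=n+1$ and $b$ is sufficiently negative, the map \eqref{mult} is non-zero for some $p\le Cd^{q-1}$.
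\end{itemize}
\end{theorem}

For standard graded $R$ one has $\varepsilon=1$, so Theorem \ref{A} is the case $g=1$ of (i). In general some congruence condition is needed, since otherwise $R_d$ or $M(b)^{(d)}$ can be zero. The element $g$ and statement (ii) will be used in Section 2.

Both theorems come from the following lemma. The cycle in its proof is of Eagon--Northcott type, and similar cycles appear in \cite[Lemma 3.4]{BCR}. The test for being a boundary adapts the argument with monomial divisors in \cite{EEL}.

\begin{lemma}\label{cycle}
Let $m\in M$ and $u_1,\dots,u_q,a_1,\dots,a_q\in R$ be homogeneous. Assume that the products $f_i=a_iu_i$ are linearly independent elements of $R_d$, and that $a_1\cdots a_q\,m$ has degree $qd+b$. Let $I$ and $J$ be homogeneous ideals containing the $f_i$, such that
\[ I\subseteq(u_1,\dots,u_q)+\Ann(m),\qquad I_d+J_d=R_d,\qquad g\,a_1\cdots a_q\,m\notin JM. \]
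Then the map \eqref{mult} is non-zero for every $p$ in the non-empty range
\[ \dim (R/J)_d\ \le\ p\ \le\ \dim I_d-q. \]
\end{lemma}

\begin{proof}
Extend $f_1,\dots,f_q$ to a basis of $I_d\cap J_d$, and extend this to bases of $I_d$ and of $J_d$. The first extension adds $\dim(R/J)_d$ elements, so the range is non-empty. For $p$ in the range, we can select $e_1,\dots,e_p$ from the basis of $I_d$ so that the remaining basis vectors of $R_d$ span a subspace $U$ with
\[ f_1,\dots,f_q\ \in\ U\ \subseteq\ J_d. \]

Let $W$ be the span of the $f_i$ and the $e_j$. Write $e_j\equiv\sum_i a_{ij}u_i$ modulo $\Ann(m)$, with $a_{ij}$ homogeneous of the same degree as $a_i$. Let $\iota_i$ be the $R$-linear contraction of $\Lambda W\otimes Rm$ determined by $\iota_i(f_j)=\delta_{ij}a_i$ and $\iota_i(e_j)=a_{ij}$. These operators anticommute and square to zero, and $\partial=\sum u_i\iota_i$ on $\Lambda W\otimes Rm$. Hence
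\[ \zeta\ =\ \iota_q\cdots\iota_1\big(f_1\wedge\dots\wedge f_q\wedge e_1\wedge\dots\wedge e_p\otimes m\big) \]
is a cycle in $\Lambda^pR_d\otimes M_{qd+b}$.

Since $U$ annihilates $M/JM$, the projection $\Lambda R_d\otimes M\to\Lambda(R_d/U)\otimes M/JM$ is a map of complexes. It kills all boundaries in homological degree $p$, because $\Lambda^{p+1}(R_d/U)=0$. It sends $g\zeta$ to $e_1\wedge\dots\wedge e_p\otimes g\,a_1\cdots a_q\,m$, which is non-zero. So $g\zeta$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Apply the lemma with $g=1$, $u_i=x_i$, $a_i=x_i^{d-1}$, $m=x_0^{b+q}$ and
\[ I=(x_1,\dots,x_q),\qquad J=(x_0^{b+q+1},x_1^d,\dots,x_q^d,x_{q+1},\dots,x_n). \]
Hochster's monomial theorem \cite{Hochster} says that a system of parameters in a local ring containing a field satisfies $(x_0\cdots x_n)^t\notin(x_0^{t+1},\dots,x_n^{t+1})$ for all $t$. Multiplying by a suitable monomial, we deduce that $x_0^{b+q}(x_1\cdots x_q)^{d-1}\notin J$.

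As a module over $\kk[x_0,\dots,x_n]$, the ring $R$ has $\mu$ generators, of degrees between $0$ and $\kappa$. Therefore $R/(I+J)$ vanishes in degrees above $b+q+\kappa$, and
\[ \dim(R/J)_d\le\mu(b+q+1)\binom{d+q-1}{q-1},\qquad \dim(R/I)_d\le\mu\binom{d+n-q}{n-q}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a system of parameters $x_1,\dots,x_{n+1}$ for $M$, all homogeneous of the same degree $\delta$. Then $S=\kk[x_1,\dots,x_{n+1}]$ is a polynomial ring, $M$ is a finite $S$-module, and $S\cap\fp=0$. Fix finitely many homogeneous elements of $R\setminus\fp$ whose degrees represent all multiples of $\varepsilon$ modulo $\delta$. Multiplying $m_0$ by one of them gives an element $m_1$ with $\deg m_1\equiv b\pmod\delta$. Given $d$, choose one of them, $h$, such that $d=\deg h+a\delta$ for an integer $a$.

The element $gh^qm_1$ has annihilator $\fp$, so it is not $S$-torsion. Hence there is an $S$-linear map $\rho:M\to S$ with $\varphi=\rho(gh^qm_1)\ne0$. Only finitely many pairs $(h,m_1)$ occur. So we can fix an integer $s$, independent of $b$ and $d$, that exceeds the degree of each $\varphi$ as a polynomial in the $x_i$.

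Next choose integers $\sigma_1,\dots,\sigma_q\ge s$ and $t\ge0$, independent of $d$, with
\[ \deg m_1+t\delta\ =\ b+\delta(\sigma_1+\dots+\sigma_q). \]
In case (ii) we take $t=0$, which is possible for $b\ll0$. Put
\[ u_i=x_i^{\sigma_i},\qquad a_i=h\,x_i^{a-\sigma_i},\qquad m=x_{n+1}^t\,m_1, \]
\[ I=\fp+(u_1,\dots,u_q),\qquad J=\Ann(M)+(x_1^a,\dots,x_q^a,\,x_{q+1}^{s+t},\dots,x_{n+1}^{s+t}). \]

We check the hypotheses of Lemma \ref{cycle}. The forms $f_i=hx_i^a$ are linearly independent in the domain $R/\fp$, and $\Ann(m)=\fp$. The ideal $I+J$ contains an ideal of finite colength that does not depend on $d$, so $I_d+J_d=R_d$ for $d\gg0$. Finally,
\[ \rho(g\,a_1\cdots a_q\,m)\ =\ \varphi\cdot x_{n+1}^t\prod_{i=1}^q x_i^{a-\sigma_i}. \]
By the choice of $s$, this does not lie in the ideal $(x_1^a,\dots,x_q^a,x_{q+1}^{s+t},\dots,x_{n+1}^{s+t})$ of $S$. That ideal contains $\rho(JM)$, so $g\,a_1\cdots a_q\,m\notin JM$.

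The ring $R/J$ is a quotient of a fixed graded ring of Krull dimension $q$, so $\dim(R/J)_d=O(d^{q-1})$. If $q\le n$, then $R/I$ is a fixed graded ring of Krull dimension $n+1-q$, so $\dim I_d=r_d-O(d^{n-q})$. Both assertions now follow from the lemma.
\end{proof}

\section{Vanishing results for graded modules}

From now on $R$ is standard graded, with irrelevant ideal $\fm$. This section proves Theorem \ref{B}. Duality turns the end of a row for $M$ into the beginnings of rows for its deficiency modules. These are controlled on one side by Park's theorem and on the other by Theorem \ref{general}.

It is convenient to work with complexes. Let $\Kos$ be the Koszul complex over $R$ on a basis of $R_d$. For a bounded complex $F$ of graded modules with finitely generated cohomology, put
\[ K_{p,q}(F,b)\ =\ H_p(\Kos\otimes_R F)_{(p+q)d+b}, \]
leaving $d$ out of the notation. For a module $N$ we have $K_{p,q}(N[-t],b)=K_{p+t,q-t}(N,b)$. An exact triangle $F'\to F\to F''$ gives an exact sequence
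\[ K_{p+1,q-1}(F'',b)\to K_{p,q}(F',b)\to K_{p,q}(F,b)\to K_{p,q}(F'',b)\to K_{p-1,q+1}(F',b). \]
We say that a space is \emph{built from} certain others if it has a finite filtration whose quotients are subquotients of them. Thus $K_{p,q}(F,b)$ is built from the spaces $K_{p+t,q-t}(H^t(F),b)$.

Let $DF$ be the graded $\kk$-dual of $R\Gamma_\fm F$. Its cohomology in degree $-i$ is the finitely generated module $D^i(F)=H^i_\fm(F)^\vee$. The cohomology of $\Kos\otimes F$ has finite length, so $\Kos\otimes R\Gamma_\fm F\simeq\Kos\otimes F$. The self-duality of the Koszul complex then gives
\begin{equation}\label{duality}
K_{p,q}(F,b)^*\ \cong\ K_{r_d-p,\,-q}(DF,-b).
\end{equation}
This space is built from the spaces $K_{r_d-p-i,\,i-q}(D^i(F),-b)$. Moreover, local duality shows that for a subvariety $Z$ of dimension $j$,
\begin{equation}\label{local}
H^t_{\eta_Z}(\widetilde F)\ne0\quad\Longleftrightarrow\quad I_Z\in\Supp D^{t+j+1}(F).
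\end{equation}
In particular, $H^q_{\eta_Z}(\widetilde F)\neq 0$ for some $Z$ of dimension $j$ if and only if $D^{q+j+1}(F)$ has Krull dimension at least $j+1$.

\begin{lemma}\label{rows}
Fix a finitely generated graded module $N$ and integers $b$ and $\ell$, and let $d\gg0$.
\begin{itemize}
\item[(i)] $K_{u,\ell}(N,b)=0$ for all $u$ in each of the following cases: $\ell<0$; $\ell=0$ and $N_b=0$; $\ell>\dim N$.
\item[(ii)] If $\ell\ge2$, there is $c>0$, independent of $d$, such that $K_{u,\ell}(N,b)=0$ for $u\le cd^{\ell-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first two cases of (i) we have $N_{\ell d+b}=0$. The third case follows from the first and \eqref{duality}, since $D^i(N)=0$ for $i>\dim N$.

For (ii) we use Park's theorem \cite[Theorem 1.1]{Park1}, in the following form: if $\mathcal F$ is a coherent sheaf on $\PP^m$ and $2\le\ell\le m+1$, then there is $c>0$ such that $K_{u,\ell}(\PP^m,\mathcal F;\OO(d))=0$ for $u\le cd^{\ell-1}$ and $d\gg0$. By (i) we may assume $\ell\le\dim N$. Take $P=\Sym R_1$, $\PP^m=\Proj P$ and $\mathcal F=\widetilde N(b)$. Row $\ell$ involves $N$ only in degrees at least $d+b$, where $N$ agrees with the module of sections of $\widetilde N$. The Koszul complex of $N$ on $P_d$ is the tensor product of its Koszul complex on $R_d$ with the exterior algebra on $\ker(P_d\to R_d)$. So $K_{u,\ell}(N,b)$ is a direct summand of Park's group.
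\end{proof}

\begin{corollary}\label{vanishing}
Let $s\ge1$ and $q\ge0$, and suppose that $H^q_{\eta_Z}(\widetilde F)=0$ for every subvariety $Z$ of dimension less than $s$. Fix $b\gg0$. Then there is $c>0$ such that for $d\gg0$,
\[ K_{p,q}(F,b)\ =\ 0\quad\text{whenever}\quad p\ge r_d-cd^s. \]
\end{corollary}

\begin{proof}
We show that every space $K_{r_d-p-i,\,i-q}(D^i(F),-b)$ vanishes. For $i\le q$ this is Lemma \ref{rows}(i), because $D^q(F)_{-b}=0$ for $b\gg0$. For $q<i\le q+s$, the hypothesis and \eqref{local} give $\dim D^i(F)<i-q$, so (i) applies again. For $i>q+s$ we use (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $s=s_q$, $D=DM$ and $D^j=D^j(M)$. If $s\ge1$, the lower bound is Corollary \ref{vanishing}. If $s=0$, note that only the terms with $i>q$ contribute to \eqref{duality}, so $r_d-e_q(d)\ge q+1$.

For the upper bound put $\ell=s+1$ and $i=q+\ell$. By \eqref{local} and the definition of $s$,
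\[ \dim D^i\ge\ell,\qquad \dim D^j<j-q<\ell\quad\text{for } q<j<i. \]
Let $\fp$ be a minimal prime of $D^i$ of maximal dimension. For $q<j<i$ choose a form $g_j\in\Ann(D^j)\setminus\fp$, and let $g$ be the product of the $g_j$. We apply Theorem \ref{general} to row $\ell$ of the module $D^i$, with twist $-b\ll0$. It provides an integer $u\le Cd^s$ and a class
\[ \alpha\ \in\ K_{u,\ell}(D^i,-b)\ =\ K_{u+i,-q}(D^i[i],-b)\qquad\text{with}\quad g\alpha\ne0. \]

Let $D_{\ge i}$ denote the truncation of $D$ whose cohomology modules are the $D^j$ with $j\ge i$, and use similar notation for the other truncations. There are triangles
\[ D_{>i}\lra D_{\ge i}\lra D^i[i],\qquad D_{\ge i}\lra D\lra D_{<i}. \]
The obstruction to lifting $\alpha$ to $D_{\ge i}$ lies in $K_{u+i-1,\,1-q}(D_{>i},-b)$. This space is built from the spaces $K_{u+i-1-j,\,j+1-q}(D^j,-b)$ with $j>i$. They lie in rows at least $s+3$, so they vanish for $d\gg0$ by Lemma \ref{rows}(ii). Thus $\alpha$ lifts to a class $\tilde\alpha\in K_{u+i,-q}(D_{\ge i},-b)$, and $g\tilde\alpha\ne0$.

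Suppose that $\tilde\alpha$ maps to zero in $K_{u+i,-q}(D,-b)$. Then it is the image of a class
\[ \beta\ \in\ K_{u+i+1,\,-q-1}(D_{<i},-b). \]
The corresponding space for $D_{\le q}$ is built from negative rows, so it is zero. Hence $\beta$ comes from the truncation whose cohomology modules are the $D^j$ with $q<j<i$. The Koszul homology of that truncation has a filtration by $R$-submodules whose quotients are killed by the respective $g_j$. Therefore $g\beta=0$, and so $g\tilde\alpha=0$, a contradiction.

We conclude that $K_{u+i,-q}(D,-b)\ne0$. By \eqref{duality}, $e_q(d)\ge r_d-u-i$.
\end{proof}

\begin{corollary}\label{Serre}
Assume that $\cB$ has pure dimension $n$, and fix $b\gg0$ and $k\in[2,n]$. Then $\cB$ satisfies $(S_k)$ if and only if $r_d-e_q(d)$ has order of growth $d^{n-q}$ for every $q\in[1,k-1]$. In particular, the Betti tables of the modules $M(b)^{(d)}$ determine whether $\cB$ is Cohen--Macaulay.
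\end{corollary}

\begin{proof}
Condition $(S_k)$ says that $H^q_{\eta_Z}(\cB)=0$ whenever $q<k$ and $\dim Z<n-q$. For $q=0$ this holds by purity, and for $q\ge1$ it says that $s_q=n-q$.
\end{proof}

\section{Exact results for non-Cohen--Macaulay schemes}

We now prove Theorem \ref{C}. Assume that $\cB$ has pure dimension $n$ and satisfies $(S_q)$ but not $(S_{q+1})$. Let $\mathcal Z$ be the set of subvarieties $Z$ with
\[ \dim Z<n-q\quad\text{and}\quad H^q_{\eta_Z}(\cB)\ne0. \]
This set is non-empty, and the smallest dimension of its members is $s_q$. It is also finite. Indeed, if $Z\in\mathcal Z$ has dimension $j$, then $I_Z$ is a minimal prime of $D^{q+j+1}(M)$. For otherwise \eqref{local} would give a subvariety $Z'$ of dimension $j'>j$ with $H^{q+j-j'}_{\eta_{Z'}}(\cB)\ne0$, contrary to $(S_q)$. Put
\[ \fa\ =\ \bigcap_{Z\in\mathcal Z}I_Z,\qquad H\ =\ H^q_\fa(M). \]

Our first result identifies the whole tail of row $q$.

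\begin{theorem}\label{tail}
The module $H$ is finitely generated. Fix $b\gg0$. Then there is $c>0$ such that for $d\gg0$,
\[ K_{p,q}(M,b;d)\ \cong\ K_{p+q,0}(H,b;d)\quad\text{whenever}\quad p\ge r_d-cd^{n-q}. \]
\end{theorem}

\begin{proof}
By Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}, the modules $H^t_\fa(M)$ with $t\le q$ are finitely generated provided that
\[ \depth M_\fp+\operatorname{ht}\big((\fa+\fp)/\fp\big)\ >\ q \]
for every prime $\fp\in\Supp M$ not containing $\fa$. This inequality is clear if $\depth M_\fp\ge q$. Otherwise $(S_q)$ gives $\depth M_\fp=n+1-\dim R/\fp$, and the sum is at least $n+1-\dim R/\fa\ge q+1$.

For $t<q$, condition $(S_q)$ shows that $H^t_\fa(M)$ is supported at $\fm$, so it has finite length. Let $T=\tau^{\le q}R\Gamma_\fa M$. By Lemma \ref{rows}(i), the map $T\to H[-q]$ induces an isomorphism $K_{p,q}(T,b)\cong K_{p+q,0}(H,b)$ for $d\gg0$.

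Let $F$ be the cone of $T\to M$. We claim that $H^t_{\eta_Z}(\widetilde F)=0$ whenever $t\le q$ and $\dim Z<n-q$. If $I_Z\supseteq\fa$, this holds because $R\Gamma_\fa F=\tau^{>q}R\Gamma_\fa M$. If $I_Z\not\supseteq\fa$, then $\widetilde F$ agrees with $\cB$ at $\eta_Z$ and $Z\notin\mathcal Z$, so the claim follows from $(S_q)$ and the definition of $\mathcal Z$.

Corollary \ref{vanishing} now gives $K_{p+1,q-1}(F,b)=K_{p,q}(F,b)=0$ for $p\ge r_d-cd^{n-q}$. In this range $K_{p,q}(T,b)\cong K_{p,q}(M,b)$.
\end{proof}

It remains to find the end of row zero. For a line bundle on a smooth variety this is \cite[Proposition 5.1]{EL}, which rests on Green's vanishing theorem \cite[Theorem 3.a.1]{Green1}. For general sheaves, Green's linear syzygy theorem \cite{Green2} gives an upper bound. We obtain the exact value by refining his method of evaluating a cycle at general points.

\begin{proposition}\label{rowzero}
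Let $\cH\ne0$ be a coherent sheaf on $X$, put $A=H^0(\cH)$, and let $s$ be the smallest dimension of an associated subvariety of $\cH$. For an associated subvariety $Z$ write $\cE_Z=\mathcal{H}om(\OO_Z,\cH)$, and assume that $H^0(\cE_Z)\ne0$ whenever $\dim Z=s$. Then for $d\gg0$, the largest $p$ for which
\[ \partial:\ \Lambda^pR_d\otimes A\lra\Lambda^{p-1}R_d\otimes H^0(\cH(d)) \]
is not injective equals
\[ \max_Z\,\big\{\,r_d-h_Z(d)+\gamma(\cE_Z)\,\big\}, \]
where $Z$ runs over the associated subvarieties of dimension $s$.
\end{proposition}

Note that $\cE_Z$ is torsion-free on $Z$ when $\dim Z=s$.

\begin{proof}
We first construct a cycle. Fix $Z$ of dimension $s$, and put $\gamma=\gamma(\cE_Z)$, $B=R/I_Z$ and $A_Z=H^0(\cE_Z)$. Consider the map of $B^{\otimes\gamma}$-modules
\[ B^{\otimes\gamma}\otimes A_Z\lra\bigoplus_{i=1}^\gamma \Big(B^{\otimes(\gamma-1)}\otimes\bigoplus_{j\ge0}H^0(\cE_Z(j))\Big) \]
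whose $i^{\text{th}}$ component multiplies the $i^{\text{th}}$ factor into $A_Z$. Its general fibre is the evaluation of $A_Z$ at $\gamma$ general points, which is not injective. So its kernel contains an element $\sigma\neq0$ of some multidegree $(d_0,\dots,d_0)$.

Choose distinct points $z_1,\dots,z_\gamma\in Z$ with $\sigma(z_1,\dots,z_\gamma)\ne0$, and forms $\phi_i\in B_{d-d_0}$ with $\phi_i(z_j)\ne0$ exactly when $i=j$. The antisymmetrization of $(\phi_1\otimes\dots\otimes\phi_\gamma)\sigma$ still lies in the kernel, and it is non-zero at $(z_1,\dots,z_\gamma)$. It is therefore a non-zero Koszul cycle in $\Lambda^\gamma B_d\otimes A_Z$. Lifting it to $\Lambda^\gamma R_d\otimes A_Z$ and wedging with a basis of $(I_Z)_d$, we obtain a non-zero cycle with $p=r_d-h_Z(d)+\gamma$.

For the converse, suppose that $\omega\ne0$ is a cycle with $p$ larger than the stated maximum, and put $u=r_d-p$. Using $\Lambda^pR_d\cong\Lambda^uR_d^*$, we regard $\omega$ as an alternating function of $u$ forms of degree $d$, with values in $A$. The cycle condition becomes
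\begin{equation}\label{cocycle}
\sum_{i=0}^u(-1)^i\,v_i\cdot\omega(v_0,\dots,\widehat{v_i},\dots,v_u)\ =\ 0\qquad\text{for all } v_0,\dots,v_u\in R_d.
\end{equation}
If $s=0$ then $u=0$, and $\omega$ is a section killed by $R_d$, hence zero. So assume $s\ge1$.

Let $Z$ be an irreducible component of the union of the supports of the values of $\omega$, with generic point $\eta$. It is one of the finitely many associated subvarieties of $\cH$, so constants that depend only on $Z$ and $\cH$ are bounded independently of $d$. Write $h=h_Z(d)$ and $N=\dim A$. We will show that $\dim Z=s$, and we will find a non-zero section of $\cE_Z$ that vanishes at $h-u$ general points. This gives $h-u\le\gamma(\cE_Z)$, contrary to the assumption on $p$.

\smallskip
\noindent\emph{Notation.}
The germs at $\eta$ of the values of $\omega$ lie in $H^0_\eta(\cH)$. Fix $\nu\ge1$ such that $I_Z^{\nu+1}$ kills this module. The \emph{level} of a value $a$ is the largest $k$ with $I_Z^k\,a_\eta\ne0$, or $-1$ if $a_\eta=0$. For $0\le k\le\nu$, fix a finite set $G_k$ of homogeneous generators of $I_Z^k$, with $G_0=\{1\}$.

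Let $X^\circ$ be the complement of the associated subvarieties that do not contain $Z$. A section of a twist of $\cH$ over $X^\circ$ is determined by its germ at $\eta$. So if $a$ has level at most $k$ and $g\in G_k$, then $ga$ restricts to a section of the torsion-free sheaf $\cE_Z(\deg g)$ on $Z\cap X^\circ$. Such sections will always be evaluated in the fibres of this sheaf. For each $g$ they lie in a fixed space of dimension at most $N$.

Choose general points $z_1,\dots,z_h\in Z\cap X^\circ$. Then they impose independent conditions on $R_d$, and no section $ga$ as above that is non-zero at $\eta$ vanishes at $N$ of them. Pick $f_1,\dots,f_h\in R_d$ with $f_j(z_l)\ne0$ exactly when $j=l$.

A \emph{tuple} is a list $\ff$ consisting of some of the $f_j$ together with elements $e_1,\dots,e_t$ of $(I_Z)_d$. It \emph{omits} $z_l$ if $f_l$ is not in the list. The tuples of length $u$ span $\Lambda^uR_d$, and such a tuple omits exactly $h-u+t$ points.

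\smallskip
\noindent\emph{Step 1. If $\omega(\ff)_\eta\ne0$, then $\ff$ omits fewer than $N+\nu$ points.}

Let $\ell(m)$ be the largest level of $\omega(\ff)$ among tuples that omit $m$ points, with $\ell(m)=-1$ if there are no such tuples. Since levels are at most $\nu$, it suffices to show that $\ell(m-1)>\ell(m)$ whenever $m\ge N$ and $\ell(m)\ge0$.

Suppose instead that $\ell(m-1)\le\ell(m)=k$. Choose a tuple $\ff$ that omits $m$ points, and $g\in G_k$, with $g\,\omega(\ff)_\eta\ne0$. For an omitted point $z_l$, apply \eqref{cocycle} to $(f_l,\ff)$ and multiply by $g$. The terms with coefficient $e_i$ vanish on $X^\circ$, because $ge_i\in I_Z^{k+1}$. Every other term is some $f_j$ times a section of $\cE_Z(\deg g)$. Evaluating at $z_l$ shows that $g\,\omega(\ff)$ vanishes there. Thus it vanishes at $m\ge N$ of the points, a contradiction.

\smallskip
Step 1 gives $h<u+N+\nu=O(d^s)$, so $\dim Z=s$ for $d\gg0$. The assumption on $p$ then gives $u<h$. Hence $t<N+\nu$ for every tuple with $\omega(\ff)_\eta\ne0$.

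No other associated subvariety $Z'$ is contained in $Z$. On each such $Z'$ fix $N+\nu$ points outside $Z$, and let $T'$ be the set of all these points. Since $A$ is finite dimensional, Krull's intersection theorem provides $\lambda\ge1$ with the following property: if $a\in A$ and $x\in T'$ satisfy $a_x\in\fm_x^\lambda\cH_x$, then $a_x=0$. For $d\gg0$ the map $(I_Z)_d\to\bigoplus_{x\in T'}\OO_{X,x}/\fm_x^\lambda$ is surjective. So after adding elements of $(I_Z)_d$ to the $f_j$, we may assume that they lie in $\fm_x^\lambda$ for all $x\in T'$. Step 1 applies equally to the new $f_j$.

From here on we consider tuples in which each $e_i$ is presented as a product $g_iF_i$, where $g_i\in G_{k_i}$ with $1\le k_i\le\nu$, and $F_i$ is a form. These still span $\Lambda^uR_d$. The \emph{weight} of such a tuple is $\sum k_i$. Let $w$ be the maximum of
\[ \text{weight}(\ff)+\text{level}(\omega(\ff)) \]
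over all such tuples with $\omega(\ff)_\eta\ne0$. We will use two observations.

\begin{itemize}
\item[(a)] Apply \eqref{cocycle} to a tuple of length $u+1$ and weight $w$. Each term has the form $f_j\cdot\omega(\cdots)$ or $F_i\cdot g_i\,\omega(\cdots)$. By the maximality of $w$, the second factor is in either case a section of a twist of $\cE_Z$ over $X^\circ$. So the identity can be evaluated at any $z_l$, and the terms whose first factor vanishes at $z_l$ drop out.

\item[(b)] Let $T$ be a set of points whose size is bounded independently of $d$. In degrees at least $\lambda|T|$, the ring $R$ surjects onto $\bigoplus_{x\in T}\OO_{X,x}/\fm_x^\lambda$. So for $d\gg0$, each $F_i$ is a sum of forms that lie in $\fm_x^\lambda$ for all but at most one $x\in T$. Suppose that $g\,\omega(\ff)_\eta\ne0$ for some form $g$. By multilinearity we can replace the $F_i$ by such summands and keep this property. Then at all but at most $t$ points $x\in T$, every $F_i$ lies in $\fm_x^\lambda$. We call these points \emph{clear}.
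\end{itemize}

\smallskip
\noindent\emph{Step 2. Some tuple of weight $w$ satisfies $\omega(\ff)_\eta\ne0$.}

Take a tuple $\ff$ that attains the maximum, and let $k$ be the level of $\omega(\ff)$. If $k=0$ we are done. Otherwise choose $g\in G_k$ with $g\,\omega(\ff)_\eta\ne0$. By Step 1, for $d\gg0$ we can choose a set $T$ of $N+t$ points $z_j$ that $\ff$ does not omit. Apply (b). At least $N$ points of $T$ are clear, so $g\,\omega(\ff)$ is non-zero at some clear point $z_j$.

Choose a form $F$ of degree $d-\deg g$ with $F(z_j)\ne0$. The tuple $(gF,\ff)$ has weight $w$. When we evaluate at $z_j$ as in (a), only two terms remain:
\[ F\cdot g\,\omega(\ff)\qquad\text{and}\qquad \pm f_j\cdot\omega(gF,\,\ff\setminus f_j). \]
The first is non-zero at $z_j$, so the second is too. Thus $(gF,\ff\setminus f_j)$ is the required tuple.

\smallskip
\noindent\emph{Step 3. Conclusion.}

Take $\ff$ as in Step 2. Apply (b) with $g=1$, letting $T$ consist of $T'$ and the points that $\ff$ omits. Step 1 bounds the size of $T$. Put $\theta=\omega(\ff)$, which has level $0$.

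Each associated subvariety $Z'\ne Z$ contains a clear point $x\in T'$, because $t<N+\nu$. Every entry of $\ff$ lies in $\fm_x^\lambda$. Applying \eqref{cocycle} to $(v,\ff)$ with $v(x)\ne0$ gives $\theta_x\in\fm_x^\lambda\cH_x$, so $\theta_x=0$. It follows that $I_Z\theta$ vanishes at every associated point of $\cH$. Hence $\theta$ is a non-zero global section of $\cE_Z$.

Finally, $\ff$ omits $h-u+t$ points, and at least $h-u$ of them are clear. If $z_l$ is one of these, then (a), applied to $(f_l,\ff)$, shows that $\theta$ vanishes at $z_l$. So $\theta$ vanishes at $h-u$ general points, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The sheaves associated to $H^t_\fa(M)$ vanish for $t<q$. Hence for every subvariety $Z$ with $I_Z\supseteq\fa$,
\[ H^0_{\eta_Z}(\widetilde H)=H^q_{\eta_Z}(\cB),\qquad \mathcal{H}om(\OO_Z,\widetilde H)=\mathcal{E}xt^q(\OO_Z,\cB). \]
In particular, the associated subvarieties of $\widetilde H$ are exactly the members of $\mathcal Z$.

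Put $\cH=\widetilde H(b)$. For $b\gg0$ the sheaves $\cE_Z$ have non-zero sections, and $H_{b+j}=H^0(\cH(j))$ for all $j\ge0$. For $d\gg0$ we also have $H_{b-d}=0$. So $K_{p,0}(H,b;d)$ is the kernel of the map in Proposition \ref{rowzero}, and that proposition gives the last $p$ for which it is non-zero. This value is $r_d-O(d^{s_q})$. Since $s_q<n-q$, Theorem \ref{tail} applies there, and the formula follows.
\end{proof}

\begin{remark}
Let $X$ be the union of two $n$-planes meeting along a $j$-plane $Z$, where $0\le j\le n-2$, and take $M=R$. Then $q=1$ and $\mathcal{E}xt^1(\OO_Z,\OO_X)=\OO_Z$. For $b\gg0$ and $d\gg0$ we get
\[ e_1(d)\ =\ r_d-\binom{d+j}{j}+\binom{b+j}{j}-2. \]
\end{remark}

\begin{remark}\label{why}
The proof of Theorem \ref{tail} works because finitely many subvarieties account for the end of the row, while everything else stops at a distance from $r_d$ of strictly larger order. On $\PP^n$, every subvariety of codimension $q$ has $H^q_{\eta_Z}(\OO)\ne0$. The linear spaces then move in a family, and they are distinguished from their competitors only by a constant factor. Estimates of orders of growth cannot separate them, and so our argument does not give equality in \eqref{Veronese}.
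\end{remark}

We end with a question that contains both Theorem \ref{C} and, for large $b$ and $d$, the conjectured equality in \eqref{Veronese}.

\begin{problem}
Assume that $\cB$ has pure dimension $n$ and satisfies $(S_q)$, and fix $b\gg0$. Does the formula of Theorem \ref{C} hold for $d\gg0$, with $Z$ running over all subvarieties of dimension $s_q$ such that $H^q_{\eta_Z}(\cB)\ne0$?
\end{problem}

\end{document}
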